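\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\va}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\YY}{\mathbb Y}
\newcommand{\bfm}{\mathbf m}
\newcommand{\ze}{\zeta}
\newcommand{\bze}{\bar\zeta}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\hyp}{{}_2F_1}
\newcommand{\introitem}[1]{\smallskip\noindent\textbf{#1.}\ }

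\begin{document}

\begin{center}
{\LARGE\bf Energy bounds and correlation functions for\\[2pt] conformal $d$-vertex algebras with a stress tensor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}\textbf{\large Abstract}\end{center}
A conformal $d$-vertex algebra is a solution of the four-point crossing equations in dimension $d$. Let $d\geq3$, and consider a unitary one which has a stress tensor $T$ and no other conserved current of spin at least two. We prove that $T$ satisfies the averaged null energy condition. From this we deduce polynomial energy bounds, with constants depending only on $d$ and the central charge. It follows that $T$ is a Wightman field, and that the subalgebra generated by $T$ comes from a unique system of conformally covariant correlation functions. We assume no growth or convergence condition beyond the four-point axioms.

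\tableofcontents

\begin{center}\textbf{\large Introduction}\end{center}

The conformal bootstrap describes a conformal field theory by its operator product expansion (OPE), and imposes consistency on four-point functions only. The axioms of quantum field theory ask for correlation functions of every order. Moriwaki \cite{Mo} has made both descriptions precise in each dimension $d\geq2$, as \emph{conformal $d$-vertex algebras} and as \emph{conformally covariant systems of correlation functions} ($d$-CC systems). He proved that every $d$-CC system gives a conformal $d$-vertex algebra. For chiral vertex algebras this construction can be reversed algebraically. In higher dimensions the converse is a problem of convergence: the axioms control products of two vertex operators, and say nothing directly about products of three.

The closest earlier results are the following. Kravchuk, Qiao and Rychkov \cite{KQR} derived the Wightman axioms for scalar four-point functions from the Euclidean axioms. Their discussion of more points uses a stronger OPE axiom, and they observe that the linear growth condition of Osterwalder and Schrader \cite{OS} appears impossible to verify. In dimension two, Adamo, Moriwaki and Tanimoto \cite{AMT} obtained the Osterwalder--Schrader axioms under hypotheses which include polynomial energy bounds. Adve \cite{Adve} proved a converse theorem for an analogue of the bootstrap on hyperbolic surfaces, and recorded the corresponding statement for $d\geq 3$ as a conjecture.

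The aim of this paper is to prove the converse for theories generated by a stress tensor. Let $d\geq3$ and let $H$ be a unitary conformal $d$-vertex algebra with a stress tensor $T$. Assume that $T$ is the only conserved current of spin at least two. This is the usual assumption for an interacting local theory (cf.\ \cite{MZ}). We prove four statements.
\begin{enumerate}
\item $T$ satisfies the averaged null energy condition, or ANEC (Theorem \ref{thm_anec}).
\item If $\Pi_E$ is the projection onto the states of dimension at most $E$, then
\[
\|\Pi_E\,Y(T_{\mu\nu},x)\,\Pi_E\|\leq C\,(1+\sqrt{C_T})\,(1+E)^K\qquad(|x|=1).
\]
Here $C_T$ is the central charge, and $C$ and $K$ depend only on $d$ (Theorem \ref{thm_bound}).
\item $T$ satisfies the Wightman axioms (Theorem \ref{thm_wightman}).
\item The subalgebra $H_T$ generated by $T$ is the conformal $d$-vertex algebra of a unique $d$-CC system (Theorem \ref{thm_cc}).
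\end{enumerate}
In dimension two, the analogue of (2) follows from the Virasoro commutation relations \cite{GW}; see \cite{CKLW} for the role of such bounds. For $d\geq3$ the modes of $T$ are not expected to close into a Lie algebra, and we use the ANEC instead. The argument has three parts.

\introitem{Null energy}
The ANEC is known in physics from \cite{FLPW,HKT}; see also \cite{HM,HLMPR}. We follow the contour argument of Hartman, Kundu and Tajdini \cite{HKT}, which builds on \cite{MSS}, and phrase it with the double discontinuity of \cite{CH}. The argument of \cite{HKT} uses the light-cone OPE on the second sheet, outside its domain of convergence. We choose a contour and a weight for which the OPE is needed only where it converges.

\introitem{Resonant frequencies}
The light-ray operators of the ANEC are positive and integrate to the energy, so they are bounded by the energy. Bounds on OPE coefficients of $T$ have been obtained from this positivity in \cite{CMT,EEC}. Those bounds degenerate at double-twist dimensions, because integration along a light ray \cite{KSD} annihilates the corresponding modes of $T$. We call these modes \emph{resonant}. The main new step is to bound them. The commutativity of two light-ray integrals gives a sum rule of the type studied in \cite{KKSZ,Maz,CMRS}. We show that it bounds the \emph{square} of a norm of the resonant modes by the \emph{first power} of the same norm.

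\introitem{Composite operators}
Once the correlation functions of $T$ exist, those of the other vectors of $H_T$ are obtained as short-distance limits, in the spirit of \cite{FJ,Bo}. Reflection positivity controls these limits.

\smallskip
We do not prove the converse for every unitary algebra. Theories without a stress tensor are not covered, and neither are the higher correlation functions of vectors outside $H_T$. For the three-dimensional Ising model one expects $H_T$ to be the $\Z_2$-even sector. We also make no claim about the existence of interacting examples.

Section 1 fixes the definitions and studies products of two vertex operators. Section 2 proves the ANEC, and Section 3 the energy bounds. Section 4 constructs the correlation functions. Appendix A contains two estimates on the Stiefel manifold which are used in Section 3.

\section{Preliminary}

We fix $d\geq3$ and write
\[
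\beta=\frac{d-2}{2},\qquad h=\beta+2,\qquad \jb{y}=1+|y|.
\]
This section introduces unitarity and stress tensors, and then restricts the four-point axioms to a plane.

\subsection{Unitarity and stress tensors}

Let $\g=\mathfrak{so}(d+1,1)_\C$, with the generators $D,P_\mu,K_\mu,J_{\mu,\nu}$ of \cite{Mo}. Let $(H,Y,\va)$ be a conformal $d$-vertex algebra over $\C$ \cite[Definition 2.11]{Mo}. We recall what will be used.

The space $H=\bigoplus_{\Delta\in\R}H_\Delta$ is a $\g$-module graded by $D$, and the action of $\mathfrak{so}(d)$ integrates to $\SO(d)$. Each $H_{\leq E}=\bigoplus_{\Delta\leq E}H_\Delta$ is finite-dimensional. Put $\overline H=\prod_\Delta H_\Delta$. For $x\in\R^d\setminus\{0\}$, the maps $Y(a,x):H\to\overline H$ satisfy $Y(\va,x)=\mathrm{id}$ and
\begin{gather*}
Y(P_\mu a,x)=\partial_\mu Y(a,x),\qquad [X,Y(a,x)]=Y(X_xa,x),\quad X_x=e^{-x\cdot\ad P}X\quad(X\in\g),\\
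Y(a,x)b=e^{x\cdot P}Y(b,-x)a .
\end{gather*}
The last identity is skew-symmetry. The \emph{crossing axiom} concerns the matrix elements of
\[
Y(a,x)Y(b,y),\qquad Y(b,y)Y(a,x),\qquad Y(Y(a,x-y)b,y),
\]
each summed over the dimension of the intermediate state. They converge absolutely and locally uniformly for $|x|>|y|$, for $|y|>|x|$ and for $|y|>|x-y|$ respectively. The sums are restrictions of one real analytic function of distinct non-zero points $x,y$.

\begin{dfn}
The algebra $H$ is \textbf{unitary} if it has a positive-definite Hermitian form $(-,-)$, antilinear in the first slot, such that:
\begin{enumerate}
\item[U1)] $H_0=\C\va$, $\|\va\|=1$, $D^*=D$, $P_\mu^*=K_\mu$ and $J_{\mu,\nu}^*=-J_{\mu,\nu}$;
\item[U2)] for every $a\in H$ there is $a^\dagger\in H$ with $Y(a,e_1)^*=Y(a^\dagger,e_1)$.
\end{enumerate}
\end{dfn}

Here a linear map $H\to\overline H$ is regarded as a sesquilinear form on $H$, and $*$ is the adjoint form. From now on $H$ is unitary. We write $\cH$ for its Hilbert completion, $\cH^s$ for the Sobolev space with norm $\|(1+D)^s\psi\|$, and $\cH^\infty=\bigcap_s\cH^s$. The projection onto $H_{\leq E}$ is $\Pi_E$. Every element of $\g$ is bounded relative to $1+D$. Hence the skew-Hermitian part $\mathfrak{so}(d,2)$ of $\g$ integrates to a unitary representation of the simply connected group, with smooth vectors $\cH^\infty$ \cite{Ne}.

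A vector is \emph{primary} if all $K_\mu$ annihilate it. Let $U\neq\C\va$ be an irreducible $\SO(d)$-module of primary vectors, of dimension $\Delta$ and highest weight $(\ell_1,\ell_2,\dots)$. The unitarity bounds \cite{EHW} are
\begin{equation}\label{eq_ub}
\Delta\geq\beta\quad(\ell_1=0),\qquad \Delta\geq\ell_1+d-1-p\quad(\ell_1>0),
\end{equation}
where $p\leq d/2$ is the number of $i$ with $|\ell_i|=\ell_1$. We call $U$ a \emph{conserved current of spin $\ell\geq1$} if its highest weight is $(\ell,0,\dots,0)$ and $\Delta=\ell+d-2$.

\begin{dfn}
A \textbf{stress tensor} is a conserved current of spin two, with symmetric traceless components $T_{\mu\nu}\in H_d$, which has the two properties below. We write $T(v)=\sum v_\mu v_\nu T_{\mu\nu}$ for $v\in\C^d$.
\begin{enumerate}
\item[T1)] If $|x|=1$ and $v'$ is the complex conjugate of $v$, then
\[
Y(T(v),x)^*=Y\bigl(T(v'-2(v'\cdot x)x),x\bigr).
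\]
\item[T2)] For $(X,\xi)=(D,x)$, $(P_\mu,e_\mu)$ and $(K_\mu,2x_\mu x-|x|^2e_\mu)$,
\[
\int_{|x|=1}\sum_{\rho,\sigma}x_\rho\,\xi_\sigma\,Y(T_{\rho\sigma},x)\,dx=X.
\]
\end{enumerate}
\end{dfn}

The vector $\sum_\mu P_\mu T_{\mu\nu}$ has norm zero, so $Y(T_{\mu\nu},x)$ is divergence-free. Set
\[
t=T(e_1-ie_2),\qquad A=Y(t,e_1).
\]
Then $A^*=A$. Up to a factor depending on $d$, $\|t\|^2$ is the central charge $C_T$.

\begin{lem}\label{lem_growth}
For $a,\xi\in H$, the norm $\|\Pi_EY(a,e_1)\xi\|$ grows at most polynomially in $E$.
\end{lem}
\begin{proof}
Let $a,\xi$ be homogeneous and $0<r<1$. Up to a power of $r$, the sum $\sum_\Delta r^\Delta\|\pr_\Delta Y(a,e_1)\xi\|^2$ equals $(\xi,Y(a^\dagger,e_1)Y(a,re_1)\xi)$. For $r>1/2$, the crossing axiom expands this in an absolutely convergent series of powers of $(1-r)/r$, with exponents bounded below. So it is $O((1-r)^{-K})$ for some $K$. Take $r=1-1/E$.
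\end{proof}

\subsection{Products of two vertex operators on a plane}

The elements
\[
L_{-1}=\tfrac12(P_1-iP_2),\qquad L_0=\tfrac12(D+iJ_{1,2}),\qquad L_1=\tfrac12(K_1+iK_2),
\]
and the elements $\bar L_{-1},\bar L_0,\bar L_1$ obtained by changing the sign of $i$, span $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Put $J=L_0-\bar L_0$; it has integer eigenvalues. By \eqref{eq_ub},
\begin{equation}\label{eq_twist}
L_0,\ \bar L_0\geq\beta/2\quad\text{on }\va^\perp .
\end{equation}
A \emph{weight vector} $a$ is a joint eigenvector of $L_0,\bar L_0$, with weights $(h_a,\bar h_a)$ and \emph{spin} $h_a-\bar h_a$. It is \emph{quasi-primary} if $L_1a=\bar L_1a=0$. The vector $t$ is quasi-primary of weights $(h,\beta)$. Bars on variables do not denote complex conjugation.

For a form $X$, let $X_{n,\bar n}$ be the part which raises $(L_0,\bar L_0)$ by $(n,\bar n)$. It vanishes unless $n-\bar n\in\Z$. For a weight vector $a$, put
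\[
a_{n,\bar n}=Y(a,e_1)_{n,\bar n},\qquad a(\ze,\bze)=\sum_{n,\bar n}a_{n,\bar n}\,e^{i(n\ze+\bar n\bze)} .
\]
If $\bze=-\ze^*$ and $z=e^{i\ze}=x_1+ix_2$, then $a(\ze,\bze)=z^{h_a}(z^*)^{\bar h_a}Y(a,x_1e_1+x_2e_2)$. Real values of $\ze,\bze$ are light-cone coordinates on the Lorentzian cylinder. Covariance gives $(L_{-1}a)_{n,\bar n}=(n-h_a)a_{n,\bar n}$. For quasi-primary $a$ it also gives
\begin{equation}\label{eq_modes}
[L_{-1},a_{n,\bar n}]=(n+1-h_a)\,a_{n+1,\bar n},\qquad [L_1,a_{n,\bar n}]=(n-1+h_a)\,a_{n-1,\bar n}.
\end{equation}
The barred relations are similar. The adjoint form satisfies the same relations. Applying them to $\va$ shows that $a^\dagger$ is quasi-primary, with the same weights as $a$.

Let $a,\xi,c$ be quasi-primary, with $\|c\|=1$ and $c$ of weights $(p,\bar p)\neq(0,0)$. By \eqref{eq_modes}, the projection of $Y(a,e_1)\xi$ onto the $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$-module generated by $c$ is
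\begin{equation}\label{eq_block}
(c,Y(a,e_1)\xi)\sum_{k,l\geq0}\frac{(p+h_a-h_\xi)_k\,(\bar p+\bar h_a-\bar h_\xi)_l}{k!\,(2p)_k\;l!\,(2\bar p)_l}\,L_{-1}^k\bar L_{-1}^l\,c .
\end{equation}

Fix weight vectors $\xi',\xi$, and put $\nu=h_{\xi'}-h_\xi$ and $\bar\nu=\bar h_{\xi'}-\bar h_\xi$. Let $\mathbb H$ be the upper half-plane. For weight vectors $a,b$, Lemma \ref{lem_growth} shows that
\[
W^{b,a}(\ze,\bze)=\bigl(\xi',\,b(-\ze,-\bze)\,a(\ze,\bze)\,\xi\bigr)
\]
is holomorphic on $\mathbb H^2$ and has tempered boundary values. Set
\[
\Sigma=\{(\ze,\bze)\in\C^2\mid 0<\mathrm{Re}\,\ze<\pi,\ -\pi<\mathrm{Re}\,\bze<0\}.
\]
The next lemma is a form of the convergence in radial coordinates of \cite{PRER,KQR}.

\begin{lem}\label{lem_local}
The function $W^{b,a}$ extends holomorphically to $\Sigma$, and $W^{b,a}(\ze,\bze)=W^{a,b}(-\ze,-\bze)$ on $\Sigma\cap(-\mathbb H^2)$. In particular, as distributions in real variables,
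\begin{equation}\label{eq_local}
\bigl(\xi',[\,b(\ze',\bze'),a(\ze,\bze)\,]\,\xi\bigr)=0\qquad\text{for }0<\ze-\ze'<2\pi,\ \ 0<\bze'-\bze<2\pi .
\end{equation}
\end{lem}
\begin{proof}
Apply $L_{-1}$ or $\bar L_{-1}$ to one of $a,b,\xi,\xi'$. By the relations above, the new function is obtained from functions with fewer such factors by differentiating and multiplying by exponentials. So we may assume that all four vectors are quasi-primary.

Put $z=e^{2i\ze}$ and $\bar z=e^{2i\bze}$. Let $c$ run over an orthonormal basis of quasi-primary vectors. By \eqref{eq_block}, apart from powers of $z,\bar z$ and the term $c=\va$, the function $W^{b,a}$ is
\[
\sum_c\,(Y(b^\dagger,e_1)\xi',c)\,(c,Y(a,e_1)\xi)\;z^p\hyp(p+\alpha,p+\alpha';2p;z)\;\bar z^{\bar p}\hyp(\bar p+\bar\alpha,\bar p+\bar\alpha';2\bar p;\bar z).
\]
Here $\alpha=h_a-h_\xi$ and $\alpha'=h_b-h_{\xi'}$, and similarly with bars.

Let $\rho(z)=z/(1+\sqrt{1-z})^2$. This maps $\C\setminus[1,\infty)$ onto the unit disc. Watson's asymptotic formula \cite[\S2.3.2]{Er} gives
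\[
|z^p\hyp(p+\alpha,p+\alpha';2p;z)|\leq C|4\rho(z)|^p,
\]
uniformly for $p\geq\beta/2$ and locally uniformly in $z$. When $\alpha=\alpha'$ and $0<z<1$, it gives the reverse inequality too. Lemma \ref{lem_growth} therefore implies that $\sum_c|(c,Y(a,e_1)\xi)|^2(4r)^{p+\bar p}<\infty$ for all $r<1$. The same holds for $b^\dagger,\xi'$. By the Cauchy--Schwarz inequality, the series converges locally uniformly on $\Sigma$.

On the totally real set $\bze=-\ze^*$ in $\Sigma$, the extension is real analytic. Up to the powers of $e^{\pm i\ze}$ above, it agrees for $\mathrm{Im}\,\ze>0$ with the function in the crossing axiom, and hence it does so everywhere. For $\mathrm{Im}\,\ze<0$ that function is the product in the opposite order. This proves the second assertion. Taking boundary values gives \eqref{eq_local}.
\end{proof}

Now let $a=a^\dagger$ be quasi-primary, and normalize by
\[
G(\ze,\bze)=(-2i\sin\ze)^{2h_a}(-2i\sin\bze)^{2\bar h_a}\,W^{a,a}(\ze,\bze).
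\]
The powers are positive on the positive imaginary axis. Since $h_a-\bar h_a\in\Z$, Lemma \ref{lem_local} gives
\begin{equation}\label{eq_even}
G(\ze,\bze)=G(-\ze,-\bze)\quad\text{on }\Sigma\cap(-\mathbb H^2).
\end{equation}

\begin{lem}\label{lem_ope}
Let $c_{p,\bar p}$ be the component of $Y(a,-e_1)a$ of weights $(p,\bar p)$, and put $\gamma_{p,\bar p}=(\xi',Y(c_{p,\bar p},e_1)\xi)$. Then $\sum_{p+\bar p\leq R}|\gamma_{p,\bar p}|$ grows at most polynomially in $R$, and
\begin{equation}\label{eq_ope}
G(\ze,\bze)=e^{-i(\nu\ze+\bar\nu\bze)}\sum_{p,\bar p}\gamma_{p,\bar p}\,(1-e^{2i\ze})^p(1-e^{2i\bze})^{\bar p}.
\end{equation}
This holds on the component containing $(i\R_{>0})^2$ of the set in $\mathbb H^2$ where $|1-e^{2i\ze}|<1$ and $|1-e^{2i\bze}|<1$. Moreover, for $\psi\in H_{\leq E}$ and $0<s,\bar s\leq1$,
\begin{equation}\label{eq_identity}
\|e^{-sL_0-\bar s\bar L_0}Y(a,e_1)\psi\|^2\leq s^{-2h_a}\,\bar s^{-2\bar h_a}\bigl(\|a\|^2+\theta_E(\bar s)\bigr)\|\psi\|^2,
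\end{equation}
where $\theta_E$ is bounded and tends to $0$ as $\bar s\to0$.
\end{lem}
\begin{proof}
By skew-symmetry, $\gamma_{p,\bar p}=(Y(\xi,-e_1)^*e^{K_1}\xi',c_{p,\bar p})$. The growth bound now follows from Lemma \ref{lem_growth} and the Cauchy--Schwarz inequality. On $\bze=-\ze^*$, formula \eqref{eq_ope} is the third expansion of the crossing axiom, taken about the point $e^{-i\ze}$. Both sides are holomorphic, so it holds in general.

We have $\gamma_{0,0}=\|a\|^2(\xi',\xi)$, and all other terms have $p,\bar p\geq\beta/2$. So $G(is,i\bar s)$ is bounded for $s,\bar s\leq1$, and tends to $\gamma_{0,0}$ as $\bar s\to0$, uniformly in $s$. Extend $W^{a,a}$ sesquilinearly in $\xi',\xi$. Then the left side of \eqref{eq_identity} is $W^{a,a}(is,i\bar s)$ for $\xi'=\xi=e^{-sL_0-\bar s\bar L_0}\psi$. Since $H_{\leq E}$ is finite-dimensional, \eqref{eq_identity} follows.
\end{proof}

We shall use the following fact twice. It is the sub-mean value inequality for $\log|f|$, combined with the local integrability of $\log|\mathrm{Im}\,\ze|$.

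\begin{lem}\label{lem_sub}
Let $f$ be holomorphic in a disc of radius $2r$ with real centre, and suppose that $|f(\ze)|\leq M(r/|\mathrm{Im}\,\ze|)^K$ there. Then $|f|\leq C_KM$ on the concentric disc of radius $r$.
\end{lem}

\section{The averaged null energy condition}

In this section $H$ has a stress tensor. We define its light-ray operators and prove that they are positive.

\subsection{Light-ray operators}

Set
\begin{equation}\label{eq_E}
\cE=\int_0^\pi\sin^d\theta\;t(2\theta,0)\,d\theta=\sum_{n,\bar n}\mu(n)A_{n,\bar n},\qquad
\mu(n)=\frac{2^{-d}\,d!\,\pi\,e^{i\pi n}}{\Gamma(h+n)\Gamma(h-n)} .
\end{equation}
Let $V$ be the Stiefel manifold of orthonormal pairs $(\omega,\eta)$ in $\R^d$. For $k\in\SO(d)$ with $ke_1=\omega$ and $ke_2=\eta$, put
\[
A^{\omega,\eta}=kAk^{-1}=Y(T(\omega-i\eta),\omega),\qquad \cE^{\omega,\eta}=k\cE k^{-1}.
\]
Thus $\cE^{\omega,\eta}$ is the null energy integrated along the light ray which leaves $\omega$ in the direction $\eta$. Let
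\[
Q_\omega=D-\tfrac12\,\omega\cdot(P+K).
\]
This is the Hamiltonian of the Minkowski patch whose spatial infinity is $\omega$.

\begin{lem}\label{lem_ward}
As forms on $H$, we have $\int_{S^{d-2}}\cE^{\omega,\eta}\,d\eta=Q_\omega$ and $[Q_\omega,\cE^{\omega,\eta}]=0$.
\end{lem}
\begin{proof}
We may take $\omega=e_1$. Use polar coordinates $x=e^\tau\hat r$ with $\hat r=\cos\theta\,e_1+\sin\theta\,\eta$, and let $\hat\theta=\partial_\theta\hat r$. By (T2), $Q_\omega$ is the flux through the unit sphere of the divergence-free current $\sum_\sigma\xi_\sigma Y(T_{\rho\sigma},x)$, where
\[
\xi=e^\tau\bigl((1-\cosh\tau\cos\theta)\,\hat r-\sinh\tau\sin\theta\,\hat\theta\bigr).
\]
So $Q_\omega$ is also the flux through the surface $\tau=s\theta$, for every real $s$. The matrix elements of this flux are entire in $s$, and we may put $s=i$. Then $\xi=e^\tau\sin^2\theta\,(\hat r-i\hat\theta)$, and the surface element is $e^{(d-1)\tau}(\hat r-i\hat\theta)\sin^{d-2}\theta\,d\theta\,d\eta$. For $\eta=e_2$ the integrand is therefore
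\[
\sin^d\theta\;e^{\tau D}e^{i\theta J}Ae^{-i\theta J}e^{-\tau D}=\sin^d\theta\;t(2\theta,0).
\]
This proves the first formula.

The operator $Q_{e_1}$ is the sum of $L_0-\frac12(L_1+L_{-1})$ and its barred counterpart. By \eqref{eq_modes},
\[
[Q_{e_1},t(\ze,0)]=-i\bigl((1-\cos\ze)\partial_\ze+h\sin\ze\bigr)t(\ze,0).
\]
After multiplication by $(1-\cos\ze)^{h-1}$, this is the derivative of a function which vanishes at $0$ and $2\pi$. Since $2(h-1)=d$, the second formula follows.
\end{proof}

\begin{dfn}
The stress tensor satisfies the \textbf{ANEC} if $(\psi,\cE\psi)\geq0$ for all $\psi\in H$.
\end{dfn}

\subsection{Positivity}

In this subsection we assume that $T$ is the only conserved current of spin at least two. Let $\SO(d-2)$ be the subgroup fixing $e_1$ and $e_2$. It commutes with $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.

\begin{lem}\label{lem_low}
Let $c$ be an $\SO(d-2)$-invariant quasi-primary vector with $\bar h_c\leq\beta$ and spin $j\geq2$. Then $c\in\C t$.
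\end{lem}
\begin{proof}
We may assume that $c\neq0$ lies in the $\g$-module generated by one space $U$ as in \eqref{eq_ub}. Let $U_j$ be the eigenspace $J=j$ in $U$. Since $c$ is orthogonal to the images of $L_{-1}$ and $\bar L_{-1}$, it pairs non-trivially with $P_{i_1}\cdots P_{i_k}U_j$ for some $i_1,\dots,i_k\geq3$. Hence $\ell_1\geq j$ and $\Delta+k-j=2\bar h_c\leq d-2$. By \eqref{eq_ub},
\[
k+\ell_1-j\leq p-1 .
\]

The space $U_{\ell_1}$ is the irreducible $\SO(d-2)$-module of highest weight $(\ell_2,\ell_3,\dots)$, and $U_j$ is a quotient of $(\C^{d-2})^{\otimes(\ell_1-j)}\otimes U_{\ell_1}$. As $c$ is invariant, the dual of $U_{\ell_1}$ occurs in $(\C^{d-2})^{\otimes(k+\ell_1-j)}$. Therefore
\[
k+\ell_1-j\geq\sum_{i\geq2}|\ell_i|\geq2(p-1).
\]
It follows that $p=1$, $k=0$, $j=\ell_1$, $\ell_2=\ell_3=\dots=0$ and $\Delta=\ell_1+d-2$. So $U$ is a conserved current, and $c\in U_{\ell_1}=\C t$.
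\end{proof}

Let $c,a,a'$ be quasi-primary, with $a$ and $a'$ of equal weights. Skew-symmetry and a rotation by $\pi$ give
\begin{equation}\label{eq_parity}
(c,Y(a',e_1)a)=(-1)^{h_c-\bar h_c}(c,Y(a,e_1)a').
\end{equation}

\begin{lem}\label{lem_probe}
There is a quasi-primary vector $a=a^\dagger$ with $(t,Y(a,e_1)a)\neq0$.
\end{lem}
\begin{proof}
The trace of $\cE^{\omega,\eta}$ over the span of the $T_{\mu\nu}$ does not depend on $(\omega,\eta)$. It is non-zero by Lemma \ref{lem_ward}. So $(b,Ab)\neq0$ for some weight vector $b$ in this span. By (U2) and skew-symmetry,
\[
(t,Y(b^\dagger,e_1)b)=(Y(t,-e_1)b,b)=(Ab,b)\neq0.
\]
Write $b=a_1+ia_2$ with $a_l=a_l^\dagger$. By \eqref{eq_parity}, the left side equals $\sum_l(t,Y(a_l,e_1)a_l)$.
\end{proof}

\begin{thm}\label{thm_anec}
Let $H$ be a unitary conformal $d$-vertex algebra, $d\geq3$. Suppose that it has a stress tensor which is its only conserved current of spin at least two. Then the ANEC holds.
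\end{thm}
\begin{proof}
Take $a$ from Lemma \ref{lem_probe}. Let $G$ be the average over $k\in\SO(d-2)$ of the functions of Lemma \ref{lem_ope} attached to the vectors $ka$. We let $\xi',\xi$ run over a weight basis of a fixed space $H_{\leq E}$.

\emph{Step 1: a positive form.} For $s,\bar s>0$ put
\[
\mathrm dG(s,\bar s)=2\cos(\pi\nu)\,G(is,i\bar s)-G(is+\pi,i\bar s)-G(is-\pi,i\bar s).
\]
The terms of $W^{a,a}$ are $(a_{n',\bar n'}\xi',a_{n,\bar n}\xi)\,e^{i(n+n')\ze+i(\bar n+\bar n')\bze}$, with $n-n'=\nu$. Passing from $G(is,i\bar s)$ to $\mathrm dG$ multiplies such a term by
\[
2\cos\pi(n-n')-2\cos\pi(n+n'-2h_a)=4\sin\pi(n-h_a)\,\sin\pi(n'-h_a).
\]
So $\mathrm dG$ is a positive multiple of an average of forms $(S\xi',S\xi)$, where
\[
S=\sum_{n,\bar n}\sin\pi(n-h_a)\,e^{-ns-\bar n\bar s}\,(ka)_{n,\bar n}.
\]
Let $\kappa(\ze)=\sin^{-2M}(\ze/2)$, where $M$ is a large integer depending on $E$. Since $\kappa(\pi+is)>0$, for every $\epsilon>0$ the expression
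\[
I_\epsilon[G]=\int_0^\infty\kappa(\pi+is)\;\mathrm dG\bigl(s,\epsilon\tanh\tfrac s2\bigr)\,ds
\]
is a positive semi-definite form in $(\xi',\xi)$. Its convergence is shown in the next step.

\emph{Step 2: moving the contour.} For small $\epsilon$, consider
\[
f(\ze)=G\bigl(\ze,-\epsilon\cot\tfrac\ze2\bigr)\quad\text{on}\quad\{0\leq\mathrm{Re}\,\ze\leq\pi,\ |\ze|\geq\tfrac14\}\setminus\{\pi\}.
\]
It is holomorphic, with values in the lower half-plane given by \eqref{eq_even}. In particular,
\[
f(\pi\pm is)=G(is\pm\pi,\,i\epsilon\tanh\tfrac s2).
\]
The frequencies $n$ occurring in $W^{a,a}$ are bounded below. So $f$ grows at most like a fixed exponential as $|\mathrm{Im}\,\ze|\to\infty$.

Near $\ze=\pi$, the Cauchy--Schwarz inequality and \eqref{eq_identity} give
\[
|f(\ze)|\leq C\bigl(|\pi-\ze|/|\mathrm{Im}\,\ze|\bigr)^{2h_a+2\bar h_a}.
\]
Apply Lemma \ref{lem_sub} on the discs with real centre which are tangent to the line $\mathrm{Re}\,\ze=\pi$. We see that $f$ is bounded near $\pi$.

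Let $\Gamma$ be the left boundary of the region, oriented upwards, and put
\[
I'_\epsilon[G]=2\cos(\pi\nu)\int_0^\infty\kappa(\pi+is)\,G\bigl(is,i\epsilon\tanh\tfrac s2\bigr)\,ds+i\int_\Gamma\kappa f\,d\ze .
\]
Cauchy's theorem gives $I_\epsilon[G]=I'_\epsilon[G]$. More generally, consider a function with the same analyticity, symmetry and growth, for which $f=r/(\ze-\pi)+o(|\ze-\pi|^{-1})$ and $\mathrm dG=0$. A small half-circle around $\pi$ then gives
\begin{equation}\label{eq_res}
I'_\epsilon=\pi r .
\end{equation}
The point of this contour is that \eqref{eq_ope} converges wherever $G$ is evaluated in $I'_\epsilon$, once \eqref{eq_even} is used on the lower half of $\Gamma$.

\emph{Step 3: operators of low twist.} Decompose the average of $Y(ka,-e_1)ka$ under $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Only $\SO(d-2)$-invariant quasi-primary vectors $c$ occur, and they have even spin by \eqref{eq_parity}. By Lemma \ref{lem_low}, those with $\bar h_c\leq\beta$ are $\va$, $t$, and finitely many vectors of spin at most $0$. The coefficient of $t$ is non-zero by Lemma \ref{lem_probe}.

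By \eqref{eq_block}, a vector $c\neq\va$ of weights $(p,\bar p)$ contributes to \eqref{eq_ope} a constant multiple of $(\xi',Y(c,e_1)\xi)\,G_c$. Here $G_c=g_{p,\nu}(\ze)\,g_{\bar p,\bar\nu}(\bze)$, and
\begin{align*}
g_{p,\nu}(\ze)&=e^{-i\nu\ze}(1-e^{2i\ze})^p\,\hyp(p,p-\nu;2p;1-e^{2i\ze})\\
&=(-2i\sin\ze)^p\,\hyp\bigl(p-\nu,p+\nu;p+\tfrac12;\sin^2\tfrac\ze2\bigr).
\end{align*}
The second line is a quadratic transformation of the first. It shows that $G_c$ extends to $\Sigma$ and, since the spin is even, satisfies \eqref{eq_even}.

By the first line, $g_{p,\nu}$ solves a $\pi$-periodic equation of second order whose monodromy at $i\infty$ has eigenvalues $e^{\pm i\pi\nu}$. The Cayley--Hamilton theorem gives
\[
g_{p,\nu}(\ze+\pi)+g_{p,\nu}(\ze-\pi)=2\cos(\pi\nu)\,g_{p,\nu}(\ze).
\]
Hence $\mathrm dG_c=0$.

As $\ze\to\pi$ with $p>\frac12$, the hypergeometric function in the second line equals
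\[
\Bigl(\frac{\Gamma(p+\frac12)\Gamma(p-\frac12)}{\Gamma(p+\nu)\Gamma(p-\nu)}+o(1)\Bigr)\cos^{1-2p}\tfrac\ze2 .
\]
For $p\leq\frac12$ it grows at most logarithmically. Also, $\bze=-\epsilon\cot\frac\ze2\sim-\epsilon(\pi-\ze)/2$. So $r=0$ in \eqref{eq_res} when the spin is at most $0$. For $c=t$ we obtain
\[
I'_\epsilon[G_t]=\frac{c_d\,\epsilon^\beta}{\Gamma(h+\nu)\Gamma(h-\nu)},
\]
where $c_d\neq0$ depends only on $d$. The vacuum contributes a constant, which is non-zero only when $\nu=0$. For it too, $I'_\epsilon=0$.

\emph{Step 4: the limit.} Subtract these finitely many contributions from $G$. The rest has the form \eqref{eq_ope}, with polynomially growing coefficients and with $\bar p>\beta$ in every term. At all points used in $I'_\epsilon$ we have $|1-e^{2i\bze}|\leq C\epsilon$. For $C\epsilon\leq\frac12$, we have $\epsilon^{-\beta}(C\epsilon)^{\bar p}\leq C'2^{-\bar p}$. Moreover, $\sum|\gamma_{p,\bar p}|\,|1-e^{2i\ze}|^p\,2^{-\bar p}$ grows at most exponentially along the contours. By dominated convergence, the rest contributes $o(\epsilon^\beta)$. Therefore
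\[
\lim_{\epsilon\to0}\epsilon^{-\beta}I_\epsilon[G]=c'\,\frac{(\xi',A\xi)}{\Gamma(h+\nu)\Gamma(h-\nu)},
\]
where $c'\neq0$ is independent of $\xi',\xi$ and $E$.

Conjugate by $e^{i\pi L_0}$ and compare with \eqref{eq_E}. We find that $c'\cE\geq0$, and so $c'\cE^{\omega,\eta}\geq0$ for all $(\omega,\eta)$. Since $(t,Q_\omega t)>0$, Lemma \ref{lem_ward} shows that $c'>0$.
\end{proof}

\begin{rem}
The remaining sections use the ANEC but not the uniqueness of $T$. They therefore also apply when higher-spin currents are present, provided that the ANEC is known. This is the case for the free scalar field \cite{Kl}.
\end{rem}

\section{Energy bounds}

In this section $T$ is a stress tensor satisfying the ANEC. We cut $A$ into pieces with frequencies near the points of a lattice. We bound the non-resonant pieces first, and then the resonant ones.

Fix $E\geq1$. Throughout the section, $\psi$ is a unit vector in $H_{\leq E}$. The letters $C,K$ denote constants depending only on $d$, and $X\lesssim X'$ means $X\leq C\jb{E}^KX'$.

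\subsection{Decomposition into frequencies}

Let $\bfm=(m,\bar m)$ with $m-\bar m\in\Z$, and let $\chi\in C_c^\infty(-1,1)$. For a form $X$, put
\[
X_\bfm[\chi]=\sum_\tau\chi(\tau)\,X_{m+\tau,\bar m+\tau}.
\]
This maps $H$ to $H$. Let $\rho$ be the probability measure on the unitaries $U=e^{iyL_0+i\theta J}$, $(y,\theta)\in\R\times[0,2\pi]$, which is proportional to $\jb{y}^{-2}dy\,d\theta$. Fourier inversion gives
\begin{equation}\label{eq_avg}
X_\bfm[\chi]=\int\varphi(U)\,UXU^{-1}\,d\rho(U),\qquad|\varphi|\leq C\|\chi\|_{C^2},
\end{equation}
where $\varphi$ depends on $\bfm$ and $\chi$.

Let $\mathcal L=(\beta+\Z)^2$. Since $2\beta\in\Z$, we have $\mathcal L=-\mathcal L$. The set of \textbf{resonant} points is
\[
\Lambda=\Lambda_+\cup(-\Lambda_+),\qquad\Lambda_+=\{\bfm\in\mathcal L\mid m\geq h,\ \bar m\geq\beta\}.
\]
Put $\mathcal C=C_c^\infty(-\frac34,\frac34)$. We fix three functions:
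\begin{itemize}
\item $\chi_0\in\mathcal C$, with $\sum_{l\in\Z}\chi_0(\tau+l)=1$;
\item $\chi_1$, real and even, supported in $(-\frac18,\frac18)$, with $\chi_1(0)=1$;
\item $\chi_2\in C_c^\infty(-1,1)$, equal to $1$ on $[-\frac34,\frac34]$.
\end{itemize}
For $\bfm\in\Lambda$, let $B_\bfm=A_\bfm[\chi_1]$ and $\mathsf b_\bfm(\psi)=\|B_\bfm\psi\|$. Then $B_\bfm^*=B_{-\bfm}$. For $\bfm\notin\Lambda$, let $\mathsf b_\bfm=0$. For every $\bfm\in\mathcal L$, let
\[
\mathsf e_\bfm(\psi)=\sup\bigl\{\|A_\bfm[\chi]\psi\|\ \bigm|\ \chi\in\mathcal C,\ \|\chi\|_{C^3}\leq1,\ \text{and }\chi(0)=0\text{ if }\bfm\in\Lambda\bigr\}.
\]

\subsection{Non-resonant frequencies}

Let $\mathsf F$ be the non-negative Laplacian on the fibres $S^{d-2}$ of the map $V\to S^{d-1}$, $(\omega,\eta)\mapsto\omega$. Define $\sigma$ by $4\sigma=2\beta+\frac14$.

\begin{lem}\label{lem_fibre}
The function $\Psi(\omega,\eta)=\cE^{\omega,\eta}\psi$ satisfies $\|(1+\mathsf F)^{-\sigma}\Psi\|_{L^2(V;\cH)}\lesssim1$.
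\end{lem}
\begin{proof}
Fix $\omega$ and put $Q=Q_\omega$. Let $y_i(\eta)$ be a real orthonormal basis of the spherical harmonics of degree $l$ on $S^{d-2}$. The function $\sum_iy_i^2$ is a constant $\lambda\leq C\jb{l}^{d-3}$. Put $\cE_i=\int y_i\,\cE^{\omega,\eta}d\eta$. The ANEC, Lemma \ref{lem_ward} and the Cauchy--Schwarz inequality give, for all $\xi_i,\xi\in H$,
\[
\Bigl|\sum_i(\xi_i,\cE_i\xi)\Bigr|^2\leq\lambda\,(\xi,Q\xi)\sum_i(\xi_i,Q\xi_i).
\]
So $\cE_i=Q^{1/2}S_iQ^{1/2}$, where the $S_i$ are bounded operators on $(\ker Q)^\perp$ with $\sum S_i^*S_i\leq\lambda$.

The forms $\cE_i$ extend continuously to $\cH^\infty$, and they commute with $Q$ by Lemma \ref{lem_ward}. Hence they commute with $e^{isQ}$, and so do the $S_i$. It follows that $\cE_i\psi=S_iQ\psi$, and
\[
\sum_i\|\cE_i\psi\|^2\leq\lambda\|Q\psi\|^2\lesssim\jb{l}^{d-3}.
\]
Multiply by $\jb{l}^{-4\sigma}$ and sum over $l$. The sum converges because $4\sigma>d-2$.
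\end{proof}

\begin{prop}\label{prop_nonres}
There is $K_0$, depending only on $d$, such that
\begin{equation}\label{eq_nonres}
\sum_{\bfm\in\mathcal L}\jb{m}^{-K_0}\jb{\bar m}^{-2\beta+1/4}\,\mathsf e_\bfm(\psi)^2\lesssim1 .
\end{equation}
\end{prop}
\begin{proof}
We use the notation of Appendix A. For a function $\Phi$ on $V$, $\Phi_j$ is its $j$-th Fourier component under rotation of the pair $(\omega,\eta)$ in its own plane.

Since $|J|\leq D$, only representations of $\SO(d)$ with $\ell_1\leq E$ occur in $H_{\leq E}$. So $\psi=\int\delta_E(k)k^{-1}\psi\,dk$, where $\delta_E$ is the sum of their characters weighted by dimension, and $\|\delta_E\|_{L^2}\lesssim1$. Thus every linear map $X:H_{\leq E}\to\cH$ satisfies
\begin{equation}\label{eq_deavg}
\|X\psi\|^2\lesssim\int_{\SO(d)}\|kXk^{-1}\psi\|^2dk .
\end{equation}

\emph{Step 1: the light-ray operator.} For $N\in\Z$, let $\Psi^N(\omega,\eta)$ be obtained by applying the multiplier $\chi_2((\ad D-N)/2)$ to $\cE^{\omega,\eta}$ and then acting on $\psi$. If $m+\bar m=N$ and $m-\bar m=j$, then
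\[
\Psi^N_j=k\,\cE_\bfm[\chi_2]\,k^{-1}\psi .
\]
The multiplier is an average of conjugations by $e^{iyD}$, against a finite measure whose absolute value does not depend on $N$. The values of $\Psi^N$ lie in the spectral subspace $N-2\leq D\leq N+E+2$, and these subspaces overlap at most $E+5$ times. Lemma \ref{lem_fibre} therefore gives
\[
\sum_N\|(1+\mathsf F)^{-\sigma}\Psi^N\|^2\lesssim1 .
\]

The function $\Psi^N$ is built from matrix coefficients of the $\SO(d)$-module $\mathrm{Hom}(H_{\leq E},H_{\leq E+|N|+2})$. So it has only components of type $(\ell,r)$ with $\ell\leq\ell_0=2E+|N|+2$. Next, $A^{\omega,\eta}$ is a polynomial of degree two in $\eta$, and $\cE^{\omega,\eta}$ is obtained from it by a multiplier in $\ad D$ and $j$. So only $r\leq2$ occurs.

We have $\jb{\ell_0}\lesssim\jb{m}\jb{\bar m}$ and $\jb{\ell_0-|j|}\lesssim\jb{m}$. Lemma \ref{lem_conc} and \eqref{eq_deavg} now give
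\[
\|\cE_\bfm[\chi_2]\psi\|^2\lesssim\jb{m}^{2\beta+1/4}\jb{\bar m}^{2\beta-1/4}\,\|(1+\mathsf F)^{-\sigma}\Psi^{m+\bar m}\|^2 .
\]
Hence
\begin{equation}\label{eq_Ecells}
\sum_{\bfm\in\mathcal L}\jb{m}^{-2\beta-2}\jb{\bar m}^{-2\beta+1/4}\,\|\cE_\bfm[\chi_2]\psi\|^2\lesssim1 .
\end{equation}

\emph{Step 2: division by $\mu$.} Since $2h$ is an integer, $\mu(n)$ is a constant multiple of $e^{i\pi n}\sin\pi(n-h)/\prod_l(n-l)$. The product is over $l\in\beta+\Z$ with $|l|<h$. So the zeros of $\mu$ are simple, and they are the points $m\in\beta+\Z$ with $|m|\geq h$.

Let $\chi\in\mathcal C$, and assume that $|m|<h$ or $\chi(0)=0$. Then $\chi'(\tau)=\chi(\tau)/\mu(m+\tau)$ belongs to $\mathcal C$, with $\|\chi'\|_{C^2}\leq C\jb{m}^{2h}\|\chi\|_{C^3}$. Also $A_\bfm[\chi]=(\cE_\bfm[\chi_2])_\bfm[\chi']$. By \eqref{eq_avg},
\[
\|A_\bfm[\chi]\psi\|^2\leq C\jb{m}^{4h}\|\chi\|_{C^3}^2\int\|\cE_\bfm[\chi_2]U^{-1}\psi\|^2d\rho(U).
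\]
Together with \eqref{eq_Ecells}, this proves \eqref{eq_nonres} with the supremum restricted to such $\chi$.

\emph{Step 3: the remaining points.} Writing $\chi=\chi(0)\chi_0+(\chi-\chi(0)\chi_0)$, we are left with $A_\bfm[\chi_0]\psi$ for $\bfm\notin\Lambda$ and $|m|\geq h$. Suppose that $m\leq-h$; the other case is symmetric. Then $\bar m\geq-\beta+1=-h+3$.

For $l=1,2,3$, define $\bfm_l$ by $m_l=-h+l$ and $m_l+\bar m_l=m+\bar m$. Then $|m_l|<h$ and $|m_l-\bar m_l|\leq|m-\bar m|$. Apply Lemma \ref{lem_extra} to the function obtained by applying $\chi_0((\ad D-m-\bar m)/2)$ to $A^{\omega,\eta}$ and acting on $\psi$. With \eqref{eq_deavg}, this gives
\[
\|A_\bfm[\chi_0]\psi\|^2\lesssim\jb{m}^K\sum_{l=1}^3\int\|A_{\bfm_l}[\chi_0]k^{-1}\psi\|^2dk .
\]
The right side is controlled by Step 2, and $\jb{\bar m_l}/\jb{\bar m}$ lies between $1/(C\jb{m})$ and $C\jb{m}$. The assertion follows for large $K_0$.
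\end{proof}

\subsection{Resonant frequencies}

Fix an integer $N\geq\max(K_0,2h)+2$ and put
\[
\cN^2=\sup_\psi\sum_{\bfm\in\Lambda}\jb{m}^{-N-2}\jb{\bar m}^{-2\beta-1/4}\,\mathsf b_\bfm(\psi)^2 .
\]
We first check that this is finite. The vector $B_\bfm\psi$ lies in the spectral subspace where $L_0-m$ and $\bar L_0-\bar m$ belong to $[-1,E+1]$. Use \eqref{eq_avg}, and then \eqref{eq_identity} with $1/s=R+E+1$ and $1/\bar s=\bar R+E+1$. For $R,\bar R\geq1$ we get
\begin{equation}\label{eq_apriori}
\sum_{|m|\leq R,\ |\bar m|\leq\bar R}\mathsf b_\bfm(\psi)^2\lesssim R^{2h}\bar R^{2\beta}\bigl(\|t\|^2+\theta(\bar R)\bigr).
\end{equation}
Here $\theta$ is bounded and tends to $0$ at infinity. We have no control on how $\theta$ depends on $H$ and $E$, but \eqref{eq_apriori} does show that $\cN<\infty$.

\begin{prop}\label{prop_res}
We have $\cN\lesssim1+\|t\|$.
\end{prop}
\begin{proof}
\emph{Step 1: two commuting light-ray integrals.} Put
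\[
\mathrm s(y)=\frac1{2\pi}\int_0^{2\pi}e^{i\ze y}d\ze=\frac{e^{2\pi iy}-1}{2\pi iy},\qquad w(\bar n)=\prod_{l\in\beta+\Z,\ |l|<\beta}(\bar n-l).
\]
The polynomial $w$ has degree $2\beta-1$. For $(p,q)\in\Lambda_+$, the value $w(q)$ is positive and comparable to $\jb{q}^{2\beta-1}$. Define
\[
u_p(n)=\mathrm s(n-p)\prod_{l=0}^{N-1}\frac{p+h+l}{n+h+l},\qquad v_q(\bar n)=\frac{\mathrm s(\bar n-q)}{w(\bar n)} .
\]
By partial fractions, both are finite linear combinations of translates of $\mathrm s$. So they are Fourier transforms of functions supported in $[0,2\pi]$. On the real line, they and their first three derivatives are bounded by
\begin{equation}\label{eq_uv}
C\jb{p}^N\jb{n}^{-N}\qquad\text{and}\qquad C\jb{\bar n-q}^{-1}\jb{\bar n}^{1-2\beta}
\end{equation}
respectively. This follows from Cauchy's estimates in the strip of half-width $1$.

Let $(p,q),(p,q')\in\Lambda_+$, and put $v=v_q-v_{q'}$. Then $v(\bar n)=O(|\bar n|^{-2\beta-1})$. Set
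\[
X=\sum u_p(n)A_{n,\bar n},\qquad Z=\sum v(\bar n)A_{n,\bar n}.
\]
These are integrals of $t(\ze,0)$ and of $t(0,\bze)$ over $[0,2\pi]$. We claim that
\begin{equation}\label{eq_comm}
(X\xi',Z\xi)-(Z^*\xi',X^*\xi)=0\qquad(\xi',\xi\in H),
\end{equation}
where both terms are sums over intermediate states.

For weights in $C_c^\infty(0,2\pi)$, this is \eqref{eq_local}. We approximate the actual weights by shrinking their supports and mollifying. Their Fourier transforms then converge pointwise, and remain uniformly $O(\jb{n}^{-N})$ and $O(\jb{\bar n}^{-2\beta-1})$. By \eqref{eq_identity}, the terms with $|n|\leq R$ and $|\bar n|\leq\bar R$ have total absolute value $O(R^{2h}\bar R^{2\beta})$ before they are weighted. Dominated convergence proves \eqref{eq_comm}.

\emph{Step 2: the sum rule.} Using the partition of unity $\chi_0$, write
\[
X=\sum_{\bfm\in\Lambda}u_p(m)B_\bfm+\sum_{\bfm\in\mathcal L}X'_\bfm,\qquad
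Z=\sum_{\bfm\in\Lambda}v(\bar m)B_\bfm+\sum_{\bfm\in\mathcal L}Z'_\bfm .
\]
Each $X'_\bfm$ and $Z'_\bfm$ has the form $A_\bfm[\chi]$ with $\chi\in\mathcal C$, and $\chi(0)=0$ if $\bfm\in\Lambda$. The $C^3$ norms of these $\chi$ are bounded by means of \eqref{eq_uv}. The left side of \eqref{eq_comm}, as a form on $H_{\leq E}$, is therefore
\[
\sum_{\bfm,\bfm'\in\Lambda}u_p(m)^*\,v(\bar m')\,[B_\bfm^*,B_{\bfm'}]+\mathcal R,
\]
where every term of $\mathcal R$ contains a primed factor.

The vectors $A_\bfm[\chi]\psi$ and $A_{\bfm'}[\chi']\psi$ are orthogonal unless $|m-m'|$ and $|\bar m-\bar m'|$ are at most $E+2$. Put
\[
r_{\bar m'}(\psi)=\sum_{m',\,\bfm}\jb{m}^{-N}\jb{\bar m'}^{-2\beta}\bigl(\mathsf b_\bfm\mathsf e_{\bfm'}+\mathsf e_\bfm\mathsf b_{\bfm'}+\mathsf e_\bfm\mathsf e_{\bfm'}\bigr)(\psi),
\]
with the sum restricted to such pairs. For such pairs, $\jb{m}$ and $\jb{m'}$ agree up to a factor $\lesssim1$, and so do $\jb{\bar m}$ and $\jb{\bar m'}$. The Cauchy--Schwarz inequality and Proposition \ref{prop_nonres} give
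\begin{equation}\label{eq_r}
\sum_{\bar m}r_{\bar m}(\psi)\lesssim1+\cN .
\end{equation}
Note that $\cN$ appears only to the first power. By \eqref{eq_uv},
\[
|(\psi,\mathcal R\psi)|\leq C\jb{p}^N\sum_{\bar m}\bigl(\kappa_q(\bar m)+\kappa_{q'}(\bar m)\bigr)r_{\bar m}(\psi),\qquad
\kappa_q(\bar m)=1+\frac{\jb{q}}{\jb{|\bar m|-q}},
\]
where we used $\jb{\bar m}/\jb{|\bar m|-q}\leq\kappa_q(\bar m)$.

Now apply to \eqref{eq_comm} the operation $(\,\cdot\,)_{(0,0)}[\chi]$, where $\chi\in\mathcal C$ equals $1$ on $[-\frac14,\frac14]$. The frequencies of $[B_\bfm^*,B_{\bfm'}]$ are $\bfm'-\bfm+(\tau,\tau)$ with $|\tau|<\frac14$. So this operation keeps the terms with $\bfm=\bfm'$ and removes the others.

On $-\Lambda_+$ we have $v(\bar m)=0$. On $\Lambda_+$ we have $u_p(m)=\delta_{m,p}$ and $v_q(\bar m)=\delta_{\bar m,q}/w(q)$. So only two terms survive. Put
\[
c_{p,q}=\frac{\|B_{(p,q)}\psi\|^2-\|B_{(p,q)}^*\psi\|^2}{w(q)},\qquad\tilde r_{\bar m}=\int r_{\bar m}(U^{-1}\psi)\,d\rho(U).
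\]
The numbers $\tilde r_{\bar m}$ also satisfy \eqref{eq_r}. By \eqref{eq_avg},
\begin{equation}\label{eq_sumrule}
|c_{p,q}-c_{p,q'}|\leq C\jb{p}^N\sum_{\bar m}\bigl(\kappa_q(\bar m)+\kappa_{q'}(\bar m)\bigr)\tilde r_{\bar m}.
\end{equation}

\emph{Step 3: letting $q'\to\infty$.} Average \eqref{eq_sumrule} over $q'\leq\bar R$, with weights proportional to $1/\jb{q'}$. The average of $\kappa_{q'}(\bar m)$ is bounded uniformly in $\bar m$ and $\bar R$. By \eqref{eq_apriori} on dyadic intervals, the upper limit of the average of $c_{p,q'}$ as $\bar R\to\infty$ is $\lesssim\jb{p}^{2h}\|t\|^2$. The uncontrolled function $\theta$ has disappeared. We obtain
\begin{equation}\label{eq_c}
c_{p,q}\lesssim\jb{p}^N\Bigl(\mathcal M+\sum_{\bar m}\kappa_q(\bar m)\,\tilde r_{\bar m}\Bigr),\qquad\mathcal M=1+\|t\|^2+\cN .
\end{equation}

\emph{Step 4: closing the estimate.} Suppose first that $p+q\leq E+1$, and put $B=B_{(p,q)}$. Then \eqref{eq_c} gives $\|B\psi\|^2\leq\|B^*\psi\|^2+\mathcal M'$ for all $\psi$, with $\mathcal M'\lesssim\mathcal M$. The operator $B^*$ lowers $D$ by more than $1$. So for $E'\leq E$,
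\[
\|B\Pi_{E'}\|^2\leq\|B^*\Pi_{E'}\|^2+\mathcal M'\leq\|B\Pi_{E'-1}\|^2+\mathcal M' .
\]
By induction, $\|B\Pi_E\|^2$ and $\|B^*\Pi_E\|^2$ are $\lesssim\mathcal M$. The number of such pairs $(p,q)$ is $\lesssim1$.

If $p+q>E+1$, then $B_{(p,q)}^*\psi=0$ and $\mathsf b_{(p,q)}(\psi)^2=w(q)c_{p,q}$. By H\"older's inequality, $\sum_q\jb{q}^{-5/4}\kappa_q(\bar m)\leq C$ uniformly in $\bar m$. So \eqref{eq_c} and \eqref{eq_r} show that these pairs also contribute $\lesssim\mathcal M$ to $\cN^2$.

Altogether, $\cN^2\lesssim1+\|t\|^2+\cN$. Since $\cN$ is finite, the assertion follows.
\end{proof}

\begin{thm}\label{thm_bound}
Let $H$ be a unitary conformal $d$-vertex algebra, $d\geq3$, with a stress tensor satisfying the ANEC. There are constants $C,K$, depending only on $d$, such that for all $E\geq0$ and $|x|=1$,
\[
\|\Pi_E\,Y(T_{\mu\nu},x)\,\Pi_E\|\leq C\,(1+\|t\|)\,(1+E)^K .
\]
\end{thm}
\begin{proof}
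We have $A=\sum_{\bfm\in\mathcal L}A_\bfm[\chi_0]$, and only the terms with $|m|,|\bar m|\leq E+1$ contribute to $\Pi_EA\Pi_E$. Moreover, $\|A_\bfm[\chi_0]\psi\|\leq\mathsf b_\bfm(\psi)+C\mathsf e_\bfm(\psi)$. Propositions \ref{prop_nonres} and \ref{prop_res} give the bound for $A$, and hence for every $A^{\omega,\eta}$. For fixed $\omega$, the vectors $T(\omega-i\eta)$ span all the components of $T$.
\end{proof}

\section{Correlation functions}

We keep the hypotheses of Theorem \ref{thm_bound}. We first construct the Lorentzian and Euclidean correlation functions of $T$, and then those of the subalgebra which it generates.

Let $\cT$ be the $\g$-submodule generated by $T$. Let $H_T$ be the smallest subspace which contains $\va$ and is stable under all $\pr_\Delta Y(T_{\mu\nu},x)$. We have $Y(P_\mu a,x)=[P_\mu,Y(a,x)]$. So by Theorem \ref{thm_bound}, for each $a\in\cT$ there is $s$ such that
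\begin{equation}\label{eq_sob}
Y(a,\omega):\cH^s\to\cH^{-s}\ \text{ is bounded, uniformly in }|\omega|=1 .
\end{equation}

\subsection{Correlation functions of the stress tensor}

Define a symmetric tensor $\mathbf T$ on the Lorentzian cylinder $\R\times S^{d-1}$, with coordinates $(y,\omega)$, by
\[
\mathbf T(\alpha\partial_y+v,\,\alpha\partial_y+v)=e^{iyD}\,Y(T(i\alpha\omega+v),\omega)\,e^{-iyD}\qquad(\alpha\in\R,\ v\perp\omega).
\]

\begin{thm}\label{thm_wightman}
The tensor $\mathbf T$ is a Hermitian operator-valued distribution with invariant domain $\cH^\infty$. It is conformally covariant and commutes with itself at spacelike separation. Its restriction to Minkowski space satisfies the Wightman axioms on the closure of $H_T$.
\end{thm}
\begin{proof}
The passage from energy bounds to smeared fields is standard (cf.\ \cite{FH}). Let $E_l$ be the spectral projection of $D$ for $[l,l+1)$, and let $f$ be a test function. The commutator $[D,\mathbf T(f)]$ is $\mathbf T(i\partial_yf)$. Iterating this, and using \eqref{eq_sob}, we get for every $M$
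\[
\|E_l\,\mathbf T(f)\,E_{l'}\|\leq C_M\|f\|_{C^M}\jb{l}^s\jb{l'}^s\jb{l-l'}^{-M}
\]
for $f$ supported in a fixed compact set. So $\mathbf T(f)$ maps $\cH^\infty$ continuously to itself. It is Hermitian for real $f$ by (T1).

Putting $|x|=e^{iy}$ in the covariance relations gives the infinitesimal conformal transformation law on the cylinder. This law integrates on $\cH^\infty$.

Any two points of $S^{d-1}$ lie on a great circle. On the circle in the $(e_1,e_2)$-plane, with angle $\theta$, the field of a weight vector $a$ is $a(y+\theta,y-\theta)$. So \eqref{eq_local} gives locality between vectors of $H$, and then on $\cH^\infty$ by continuity.

Minkowski space embeds conformally as a relatively compact subset of the cylinder. Schwartz functions extend by zero to test functions, so the restricted field is tempered. The Hamiltonian $Q_\omega$ is non-negative, and Lorentz covariance gives the spectrum condition. Its kernel is $\C\va$, by \eqref{eq_twist}, because $L_0-\frac12(L_1+L_{-1})$ is non-negative and has no kernel in a non-trivial unitary lowest weight module.

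Finally, the closure of $H_T$ is invariant under the fields. Suppose that a vector is orthogonal to all polynomials in the fields applied to $\va$. Since $D\geq0$, analytic continuation in the time differences makes it orthogonal to all $Y(T_{\mu_1\nu_1},\omega_1)r_1^DY(T_{\mu_2\nu_2},\omega_2)r_2^D\cdots\va$ with $r_i<1$, and to their images under $r^D$. By uniqueness of Laplace transforms, it is orthogonal to $H_T$.
\end{proof}

\begin{rem}
The estimates in this proof depend only on $d$ and on an upper bound for $C_T$. So any sequence of theories with bounded central charge has a subsequence along which all Wightman distributions of the stress tensor converge.
\end{rem}

\begin{prop}\label{prop_schwinger}
Let $a_1,\dots,a_n\in\cT$. The product $Y(a_1,x_1)\cdots Y(a_n,x_n)\va$ converges for $|x_1|>\dots>|x_n|$. It extends to a smooth function $S:\Conf_n(\R^d)\to\overline H$, which is covariant and symmetric in the pairs $(a_i,x_i)$. Suppose that the $a_i$ lie in a fixed bounded subset of $\cT\cap H_{\leq E}$, that $|x_i|\leq1$, and that $|x_i-x_j|\geq\delta$ for $i\neq j$. Then, with $C,K$ independent of $n$,
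\begin{equation}\label{eq_poly}
|(\va,S)|\leq(Cn/\delta)^{Kn}.
\end{equation}
\end{prop}
\begin{proof}
Up to powers of the radii, the product alternates the operators $Y(a_i,x_i/|x_i|)$ with $(|x_{i+1}|/|x_i|)^D$. The map $r^D:\cH^{-s}\to\cH^s$ has norm $O((1-r)^{-2s})$. So \eqref{eq_sob} gives convergence, smoothness and covariance. We define the radially ordered product whenever the radii are distinct.

We claim that it extends continuously across the set where exactly two radii coincide. Let these points be $e^{\tau_1}\omega_1$ and $e^{\tau_2}\omega_2$, with $\omega_1\neq\omega_2$, and let $\tau=\tau_1-\tau_2$. Up to scalar factors, the matrix elements on the two sides are
\[
(\xi',e^{\tau D}Y(a,\omega_1)e^{-\tau D}Y(b,\omega_2)\xi)\quad\text{and}\quad(\xi',Y(b,\omega_2)e^{\tau D}Y(a,\omega_1)e^{-\tau D}\xi).
\]
Here $\xi,\xi'$ lie in the domain of $e^{cD}$ for some $c>0$, and depend continuously on the other variables. Near $\tau=0$, the two functions are holomorphic for $\mathrm{Re}\,\tau>0$ and $\mathrm{Re}\,\tau<0$ respectively, and are $O(|\mathrm{Re}\,\tau|^{-2s})$. Their boundary values agree by Lemma \ref{lem_local}. So they form a single holomorphic function. By Lemma \ref{lem_sub}, it is bounded locally uniformly in the other variables. Vitali's theorem proves the claim.

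For $y\in\R^d$, let $S_y(x)$ be $e^{y\cdot P}$ applied to the radially ordered product at the points $x_i-y$. By covariance, it is locally constant in $y$ away from the hyperplanes bisecting the pairs $x_i,x_j$. If these hyperplanes are distinct, the claim shows that $S_y(x)$ does not depend on $y$. By continuity this holds for all $x$, and we take $S=S_y$.

For \eqref{eq_poly}, choose $y$ with $2\leq|y|\leq3$ at distance at least $c/n^2$ from all the bisecting hyperplanes. This is possible for small $c$ by a volume count. Consecutive radii then differ by at least $c'\delta/n^2$, and \eqref{eq_sob} gives the bound.
\end{proof}

\subsection{Construction of the $d$-CC system}

We recall \cite[Definition 2.1]{Mo}. A $d$-CC system on a module $H'$ is a family of multilinear maps $\YY_x:(H')^n\to\overline{H'}$, for $x\in\Conf_n(\R^d)$, whose matrix elements are real analytic in $x$. The maps are symmetric, $\YY_0(c)=c$, and inserting $\va$ has no effect. Applying $P_\mu$ to an argument differentiates in its position, and
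\[
X\YY_x(c_1,\dots,c_n)=\sum_i\YY_x(c_1,\dots,X_{x_i}c_i,\dots,c_n)\qquad(X\in\g).
\]
Finally, the \emph{strong cluster decomposition} holds:
\[
\YY_{x,\,w+y}(c,c')=\sum_\Delta\YY_{x,w}\bigl(c,\pr_\Delta\YY_y(c')\bigr)\qquad\text{if }\min_i|x_i-w|>\max_l|y_l| .
\]
The matrix elements of this series are required to converge absolutely and locally uniformly. When $x$ is non-empty, it suffices to check this for $w=0$ \cite[Proposition 2.3]{Mo}.

Let $\mathcal D$ be the space of formal linear combinations of commutative monomials $a_1(y_1)\cdots a_k(y_k)$, with $a_i\in\cT$ and distinct points $y_i$. Elements with disjoint supports can be multiplied. Proposition \ref{prop_schwinger} gives a linear map $S:\mathcal D\to\overline H$, and we put $S_0(\mathsf A)=(\va,S(\mathsf A))$.

We write $\mathsf A(x)$ for the translate of $\mathsf A$ by $x$, and $\delta_r$ for the dilation, so that $S(\delta_r\mathsf A)=r^DS(\mathsf A)$. The algebra $\g$ acts on $\mathcal D$ by the derivations $a(y)\mapsto(X_ya)(y)$, and $S$ intertwines the actions.

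Since $P_\mu$ raises $D$ by one and is bounded relative to $1+D$, we have the following fact. For $r<R$,
\begin{equation}\label{eq_transl}
R^{-D}e^{y\cdot P}r^D\ \text{ is bounded and holomorphic for small }y\in\C^d .
\end{equation}

By (T1) and its derivatives, $Y(a,y)^*=Y(a',y/|y|^2)$ for some $a'\in\cT$. The vector $a'$ is a polynomial in $y$ and $|y|^{-2}$, and its dimension is at most that of $a$. The rule $a(y)\mapsto a'(y/|y|^2)$ defines an antilinear involution $\Theta$ on the elements of $\mathcal D$ supported away from $0$.

Let $\mathsf A,\mathsf B$ be supported in the open unit ball, with $\mathsf B$ supported away from $0$. Then $S(\mathsf A),S(\mathsf B)\in\cH$, and
\begin{equation}\label{eq_rp}
(S(\mathsf B),S(\mathsf A))=S_0(\Theta\mathsf B\cdot\mathsf A).
\end{equation}
Indeed, this is immediate when the radii are distinct and non-zero. The right side is continuous, so the identity extends to equal radii with convergence in norm. A point of $\mathsf A$ at the origin is handled by \eqref{eq_transl}.

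\begin{dfn}
A sequence $(\mathsf A_j)_{j\geq0}$ in $\mathcal D$ is \textbf{$K$-moderate} if:
\begin{enumerate}
\item each $\mathsf A_j$ is a linear combination of monomials having at most $K$ factors $a(y)$, with $a\in H_{\leq K}$ and $\|a\|\leq1$;
\item the sum of the absolute values of the coefficients, the norms $|y|$, and the inverse distances between the points of each monomial are all $O(2^{Kj})$.
\end{enumerate}
It is an \textbf{approximation of order $\lambda$} to $c\in H$ if, in addition, the supports shrink to $0$ and
\[
\|R^{-D}(S(\mathsf A_j)-c)\|=O(2^{-\lambda j})\quad\text{for every }R>0 .
\]
\end{dfn}

Below, $K'$ denotes constants which depend on $K$ and on the number of factors, but not on $\lambda$. By \eqref{eq_poly} and scaling, $S_0(\mathsf A_j)=O(2^{K'j})$ for every $K$-moderate sequence.

\begin{lem}\label{lem_approx}
The space $H_T$ is spanned by the vectors $\pr_\Delta S(\mathsf A)$, and is a $\g$-submodule. For each $c\in H_T$ there is $K$ such that $c$ has $K$-moderate approximations of every order. Their points can be taken at distance at least a constant multiple of $2^{-j}$ from the origin.
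\end{lem}
\begin{proof}
The vectors $\pr_\Delta S(\mathsf A)$ lie in $H_T$. By uniqueness of Laplace transforms in the ratios of the radii, a vector of $H_\Delta$ orthogonal to all of them is orthogonal to $H_T$. It is enough here to use $\mathsf A$ supported away from $0$. This proves the first assertion.

Let $c=\pr_\Delta S(\mathsf A)$ with $\mathsf A$ supported away from $0$. Choose a polynomial $q$ with $q(2^{-\Delta})=1$, and with $q(2^{-\Delta'})=0$ for the finitely many other eigenvalues $\Delta'<\Delta+\lambda$ of $D$. Then
\[
\mathsf A_j=2^{\Delta j}\,q(\delta_{1/2})\,\delta_{2^{-j}}\mathsf A
\]
is an approximation of order $\lambda$. The polynomial $q$ affects only the implied constants, so $K$ does not depend on $\lambda$.
\end{proof}

\begin{lem}\label{lem_small}
Let $(\mathsf A_j)$ be an approximation of order $\lambda$ to $0$. Let $(\mathsf B_j)$ be $K$-moderate and supported outside a fixed neighbourhood of $x$. Then $S_0(\mathsf B_j\cdot\mathsf A_j(x))=O(2^{(K'-\lambda)j})$.
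\end{lem}
\begin{proof}
After a translation and a dilation, $x=0$ and $\mathsf B_j$ is supported outside the ball of radius $2$. By \eqref{eq_rp}, the quantity is at most $\|S(\Theta\mathsf B_j)\|\,\|S(\mathsf A_j)\|$ in absolute value. Also $\|S(\Theta\mathsf B_j)\|^2=S_0(\mathsf B_j\cdot\Theta\mathsf B_j)=O(2^{K'j})$.
\end{proof}

\begin{thm}\label{thm_cc}
Let $H$ be a unitary conformal $d$-vertex algebra, $d\geq3$, with a stress tensor satisfying the ANEC. Then $H_T$ is a subalgebra. There is a unique $d$-CC system $\YY$ on $H_T$ with
\[
\YY_{(x,0)}(a,b)=Y(a,x)b\qquad(a,b\in H_T).
\]
In particular, this holds whenever the stress tensor is the only conserved current of spin at least two.
\end{thm}
\begin{proof}
\emph{Step 1: definition.} Let $c_1,\dots,c_n\in H_T$, and let $x\in\Conf_n(\R^d)$ with $0<|x_i|<R$. Choose $K$-moderate approximations $(\mathsf A_{i,j})_j$ to the $c_i$, of order $\lambda$. For large $j$, put
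\[
\mathsf P_j=\prod_i\mathsf A_{i,j}(x_i).
\]
The difference $\mathsf P_{j+1}-\mathsf P_j$ is a sum of $n$ products. Each contains a factor $(\mathsf A_{i,j+1}-\mathsf A_{i,j})(x_i)$, which is the translate of an approximation of order $\lambda$ to $0$. Express the squared norm of each product by \eqref{eq_rp}, and apply Lemma \ref{lem_small}. This gives
\[
\|R^{-D}S(\mathsf P_{j+1}-\mathsf P_j)\|^2=O(2^{(K'-\lambda)j}),
\]
locally uniformly in $x$. Take $\lambda>K'$, as Lemma \ref{lem_approx} allows, and define
\[
\YY_x(c_1,\dots,c_n)=\lim_{j\to\infty}S(\mathsf P_j).
\]
The same estimate shows that the limit does not depend on the approximations, provided that their order is large in terms of $K$. By \eqref{eq_transl}, the construction extends to the case where some $x_i$ is $0$. The norm of $R^{-D}\YY_x(c_1,\dots,c_n)$ is locally bounded on the set $\max|x_i|<R$.

The maps $\YY_x$ are multilinear and symmetric. They satisfy
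\[
\YY_{x+w}=e^{w\cdot P}\YY_x,\qquad\YY_y(c)=e^{y\cdot P}c .
\]
These identities give the unit axiom, and the cluster decomposition when $x$ is empty. The empty monomial approximates $\va$, which gives the vacuum property. If $(\mathsf A_j)$ approximates $c$ and $X\in\g$, then $(X\mathsf A_j)$ approximates $Xc$ to the same order. This gives conformal covariance.

\emph{Step 2: cluster decomposition.} Let $\min|x_i|>\max|y_l|$. After a dilation, the unit sphere separates the two groups of points. Let $u\in H_T$, with an approximation $(\mathsf U_j)$ as in Lemma \ref{lem_approx}, and put $\mathsf B_j=\Theta\mathsf U_j\cdot\mathsf P_j$.

Split $\mathsf B_{j+1}-\mathsf B_j$ into products $\mathsf D$ as in Step 1. In $\|S(\Theta\mathsf D)\|^2=S_0(\mathsf D\cdot\Theta\mathsf D)$, the small factor occurs unreflected in either $\mathsf D$ or $\Theta\mathsf D$. So Lemma \ref{lem_small} shows that $S(\Theta\mathsf B_j)$ converges to a vector $\Xi\in\cH$, when the orders are large. This vector does not depend on the approximations, and its norm is locally bounded in $x$.

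Let $\mathsf P'_j$ be the product attached to vectors $c'$ at the points $y$. We compute $\lim S_0(\mathsf B_j\cdot\mathsf P'_j)$ by \eqref{eq_rp} in two ways: on a large sphere, and on the unit sphere. The result is
\begin{equation}\label{eq_factor}
(u,\YY_{x,y}(c,c'))=(\Xi,\YY_y(c')).
\end{equation}
In particular, $(u,\YY_{x,0}(c,b))=(\Xi,b)$ for every $b\in H_T$. So the series in the cluster decomposition with $w=0$ is
\[
\sum_\Delta(\Xi,\pr_\Delta\YY_y(c')).
\]
It converges absolutely to \eqref{eq_factor}. The convergence is locally uniform, since $r^{-D}\YY_y(c')$ is locally bounded for some $r<1$.

\emph{Step 3: analyticity.} For a single point $y$, the right side of \eqref{eq_factor} is $(\Xi,e^{y\cdot P}c')$. So differentiation in $y$ inserts $P_\mu$. By \eqref{eq_transl}, this function extends holomorphically in $y$, with a radius and a bound which are locally uniform in $x$. By translation and symmetry, the same holds in each variable near every configuration.

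A function which is separately real analytic, with locally uniform Cauchy estimates, is jointly real analytic \cite{Br}. Hence $\YY$ is a $d$-CC system on $H_T$.

\emph{Step 4: comparison with $Y$.} By \cite[Theorem 2.12]{Mo}, the maps $Y'(a,x)b=\YY_{(x,0)}(a,b)$ make $H_T$ a conformal $d$-vertex algebra. The constant sequence $T_{\mu\nu}(0)$ approximates $T_{\mu\nu}$. If $(\mathsf A_j)$ approximates $b$, then
\[
Y'(T_{\mu\nu},x)b=\lim_jY(T_{\mu\nu},x)S(\mathsf A_j)=Y(T_{\mu\nu},x)b .
\]

Suppose that $Y(b,-)$ and $Y'(b,-)$ agree on $H_T$; this is true for $b=\va$. Then the products $Y(T_{\mu\nu},x)Y(b,y)$ and $Y'(T_{\mu\nu},x)Y'(b,y)$ agree on $H_T$. By the crossing axiom for both algebras,
\[
\sum_\Delta Y\bigl(\pr_\Delta Y(T_{\mu\nu},x-y)b,\,y\bigr)=\sum_\Delta Y'\bigl(\pr_\Delta Y(T_{\mu\nu},x-y)b,\,y\bigr)
\]
on $H_T$, for $|x-y|<|y|$. For homogeneous $b$ the terms have distinct degrees in $x-y$, so they agree one by one. By induction, $Y=Y'$ on $H_T$. In particular, $H_T$ is a subalgebra.

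Finally, in any $d$-CC system the cluster decomposition expresses $\YY_{x_1,\dots,x_n}$, on an open set, in terms of the vertex operator and $\YY_{x_2,\dots,x_n}$. Since $\Conf_n(\R^d)$ is connected, uniqueness follows by induction. The last assertion follows from Theorem \ref{thm_anec}.
\end{proof}

\appendix
\section{Harmonic analysis on the Stiefel manifold}

This appendix proves the two estimates used in Proposition \ref{prop_nonres}. Functions on $V=\mathrm O(d)/\mathrm O(d-2)$ may take values in a Hilbert space.

Let $\mathsf J$ be the self-adjoint generator of the rotations of the pair $(\omega,\eta)$ in its plane, and let $\Phi_j$ be the component of $\Phi$ with $\mathsf J=j$. The sign is chosen so that $kX_{n,\bar n}k^{-1}$ has $j=n-\bar n$ when $X$ commutes with $\SO(d-2)$. Let $\mathsf C$ be the Casimir operator of $\mathrm O(d)$. Both $\mathsf J$ and the fibre Laplacian $\mathsf F$ commute with $\mathrm O(d)$.

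The branching rules for orthogonal groups give (see \cite{Ge})
\[
L^2(V)=\bigoplus_{\ell\geq r\geq0}\pi_{\ell,r}\otimes M_{\ell,r}\qquad(r\leq1\text{ if }d=3).
\]
Here $\pi_{\ell,r}$ is the irreducible representation of $\mathrm O(d)$ with a Young diagram of two rows $(\ell,r)$, and we call this summand the component of type $(\ell,r)$. On it,
\[
\mathsf C=\ell(\ell+d-2)+r(r+d-4).
\]
On $M_{\ell,r}$, the operator $\mathsf F$ has the simple eigenvalues $\lambda_l=l(l+d-3)$ for $r\leq l\leq\ell$. We call $l$ the \emph{fibre degree}.

The operator $i\mathsf J$ is, up to sign, the geodesic vector field of the sphere. So it changes the fibre degree by $\pm1$ \cite{GK}. Let $R_{1,i}$ and $R_{2,i}$ be the rotations of a frame which mix $\omega$ and $\eta$, respectively, with the transverse directions. Then $\mathsf F=-\sum_iR_{2,i}^2$ and $\mathsf C-\mathsf J^2=-\sum_i(R_{1,i}^2+R_{2,i}^2)$. Hence
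\begin{equation}\label{eq_F}
\mathsf F=\tfrac12(\mathsf C-\mathsf J^2)+\mathsf F_++\mathsf F_+^*,
\end{equation}
where $\mathsf F_+$ raises $\mathsf J$ by $2$.

\begin{lem}\label{lem_hahn}
Let $\phi\in M_{\ell,r}$ be a non-zero vector of fibre degree $r$. Put $s=\ell-r$ and $\alpha=r+\beta$. Then $\phi_j\neq0$ exactly for $j=-s,-s+2,\dots,s$. For these $j$, the number $\|\phi_j\|^2$ is proportional to
\[
\frac{(\alpha)_{(s+j)/2}\;(\alpha)_{(s-j)/2}}{((s+j)/2)!\;((s-j)/2)!}.
\]
\end{lem}
\begin{proof}
We have $\mathsf F\phi=\lambda_r\phi$. Since fibre degree $r-1$ does not occur, $\mathsf F\mathsf J\phi=\lambda_{r+1}\mathsf J\phi$. Put $p_j=\|\phi_j\|^2$ and $\gamma_j=(\phi_j,\mathsf F_+\phi_{j-2})$. Pair both equations with $\phi_j$. Use \eqref{eq_F} and the identities
\[
\lambda_{r+1}-\lambda_r=2\alpha,\qquad\mathsf C-2\lambda_r=s(s+2\alpha).
\]
Solving the resulting two linear equations, we find
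\[
-4\gamma_j=(s+j)(s-j+2\alpha)\,p_j,\qquad-4\gamma_{j+2}^*=(s-j)(s+j+2\alpha)\,p_j .
\]
Hence
\[
(s+j+2)(s-j-2+2\alpha)\,p_{j+2}=(s-j)(s+j+2\alpha)\,p_j .
\]
The reflection $\eta\mapsto-\eta$ shows that $p_j=p_{-j}$. So, within either parity, the largest $j$ with $p_j\neq0$ is non-negative, and the recurrence forces it to be $s$. The recurrence then determines all the $p_j$.
\end{proof}

\begin{lem}\label{lem_extra}
Let $\Phi$ be a polynomial of degree at most two in $\eta$. Let $j_1,j_2,j_3$ be distinct, congruent to $j$ modulo $2$, and such that $|j_i|\leq|j|$. Then, with $C,K$ depending only on $d$,
\[
\|\Phi_j\|^2\leq C\max_i\jb{j-j_i}^K\sum_i\|\Phi_{j_i}\|^2 .
\]
\end{lem}
\begin{proof}
By orthogonality we may assume that $\Phi$ has a single type $(\ell,r)$, and then $r\leq2$. By Lemma \ref{lem_hahn}, the vectors $\phi,\mathsf J\phi,\dots,\mathsf J^s\phi$ form a basis of $M_{\ell,r}$. Counting dimensions, the vectors $\mathsf J^i\phi$ with $i\leq2-r$ span the subspace of fibre degree at most $2$. So $\Phi_j=f(j)\otimes\phi_j$, where $f$ is a vector-valued polynomial of degree at most two.

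If $\phi_j\neq0$, then $\phi_{j_i}\neq0$ as well. By Lemma \ref{lem_hahn}, $\|\phi_j\|^2$ is comparable to a constant multiple of $(\jb{s+j}\jb{s-j})^{\alpha-1}$, where $\frac12\leq\alpha\leq\beta+2$. So $\|\phi_j\|/\|\phi_{j_i}\|\leq C\jb{j-j_i}^K$. Lagrange interpolation bounds $f(j)$ in terms of the $f(j_i)$.
\end{proof}

\begin{lem}\label{lem_conc}
Let $\sigma\geq\frac14$. Suppose that $\Psi$ has only components of type $(\ell,r)$ with $\ell\leq\ell_0$ and $r\leq2$. Then, with $C$ depending only on $d$ and $\sigma$,
\[
\|\Psi_j\|^2\leq C\jb{\ell_0}^{4\sigma-1/2}\jb{\ell_0-|j|}^{1/2}\,\|(1+\mathsf F)^{-\sigma}\Psi\|^2 .
\]
\end{lem}
\begin{proof}
Put $g=\Psi_j$. It vanishes unless $|j|\leq\ell_0$. By \eqref{eq_F},
\[
(g,\mathsf Fg)=\tfrac12(g,(\mathsf C-j^2)g)\leq C\jb{\ell_0}\jb{\ell_0-|j|}\,\|g\|^2 .
\]
On the components in question, $1+\mathsf F\leq C\jb{\ell_0}^2$. Therefore
\begin{align*}
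\|(1+\mathsf F)^\sigma g\|^2&\leq C\jb{\ell_0}^{4\sigma-1}\,\|g\|\,(g,(1+\mathsf F)g)^{1/2}\\
&\leq C\jb{\ell_0}^{4\sigma-1/2}\jb{\ell_0-|j|}^{1/2}\,\|g\|^2 .
\end{align*}
Now use $\|g\|^2=(g,\Psi)\leq\|(1+\mathsf F)^\sigma g\|\,\|(1+\mathsf F)^{-\sigma}\Psi\|$.
\end{proof}

\end{document}
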